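\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Hilb}{{\mathrm{Hilb}}}
\newcommand{\Cat}{{\mathrm{Cat}}}
\newcommand{\SYT}{{\mathrm{SYT}}}
\newcommand{\des}{{\mathrm{des}}}
\newcommand{\wt}{{\mathrm{wt}}}
\newcommand{\symm}{{\mathfrak{S}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\XX}{{\mathcal{X}}}
\newcommand{\AAA}{{\mathcal{A}}}
\newcommand{\mm}{{\mathbf{m}}}
\newcommand{\ttt}{{\mathbf{t}}}

\begin{document}

\title[Diagonal Temperley--Lieb coinvariants]
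{Flagged polynomials and diagonal Temperley--Lieb coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_n$ be the quotient of $\QQ[x_1,\dots,x_n,y_1,\dots,y_n]$ by the ideal generated by the diagonally quasisymmetric polynomials without constant term. In 2004, Aval, F.~Bergeron, and N.~Bergeron conjectured the bigraded Hilbert series of $T_n$. We show that their conjecture fails for every $n\ge 6$. The predicted dimension in bidegree $(i,j)$ is correct if $\min(i,j)\le 1$ or $i+j\ge n-1$, and it is too large in every other bidegree. For any number of sets of commuting and anticommuting variables, we prove that the Schur functor indexed by $\lambda$ occurs in the analogous quotient if and only if $|\lambda|+\ell(\lambda)\le n$, and that its multiplicity is $2s_\lambda(1^n)-s_\lambda(1^{n+1})$ whenever $2|\lambda|-\lambda_1\le n$. For one commuting and one anticommuting set we obtain the full Hilbert series and a monomial basis. Our main tool is a multivariate version of the flagged complete homogeneous polynomials used by Huang and Rhoades.
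\end{abstract}

\keywords{quasisymmetric polynomial, coinvariant algebra, Temperley--Lieb algebra, superspace}
\maketitle

\section{Introduction}
\label{Introduction}

This paper settles a conjecture of Aval, F.~Bergeron, and N.~Bergeron \cite{ABB2} on the quasisymmetric analog of the diagonal coinvariant ring. We do so by adapting a device which Huang and Rhoades \cite{HR} used to study a 0-Hecke action on generalized coinvariant algebras.

A polynomial in $x_1,\dots,x_n$ is {\em quasisymmetric} if the coefficient of $x_{i_1}^{a_1}\cdots x_{i_k}^{a_k}$ is the same for all $i_1<\cdots<i_k$. Hivert \cite{Hivert} realized these polynomials as the invariants of an action of the Temperley--Lieb algebra. For this reason, the quotient by the ideal generated by those without constant term is called the ring of {\em Temperley--Lieb coinvariants}. It is well understood when there is a single set of variables.

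\begin{itemize}
\item For commuting variables, Aval, F.~Bergeron, and N.~Bergeron \cite{ABB1} proved that its dimension is the Catalan number $\Cat_n=\frac{1}{n+1}\binom{2n}{n}$. They found a monomial basis indexed by Dyck paths, building on \cite{AB}.
\item Nadeau, Spink, and Tewari \cite{NST} developed a divided difference calculus for the same ring.
\item For anticommuting variables, N.~Bergeron, Chan, Soltani, and Zabrocki \cite{BCSZ} proved that the piece of degree $j$ has dimension $\binom{n}{j}-\binom{n}{j-1}$ for $2j\le n$ and vanishes otherwise.
\end{itemize}

For two sets of commuting variables, the quotient by the diagonally {\em symmetric} polynomials without constant term has dimension $(n+1)^{n-1}$ by a theorem of Haiman \cite{Haiman}. The quasisymmetric counterpart was introduced in \cite{ABB2}. It is the quotient of $\QQ[x_1,\dots,x_n,y_1,\dots,y_n]$ by the polynomials
\begin{equation}
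\label{two-set-generators}
\sum_{1\le i_1<\cdots<i_k\le n} x_{i_1}^{a_1}y_{i_1}^{b_1}\cdots x_{i_k}^{a_k}y_{i_k}^{b_k},
\qquad k\ge 1,\quad (a_1,b_1),\dots,(a_k,b_k)\ne(0,0).
\end{equation}
Let $D_n(i,j)$ be the dimension of this quotient in bidegree $(i,j)$. The following conjecture was phrased in terms of the matrix of these numbers; we index its entries by bidegree.

\begin{conjecture}[\cite{ABB2}]
\label{abb-conjecture}
For all $n\ge1$ and $i,j\ge0$ we have
\begin{enumerate}
\item[(a)] $D_n(i,j)=0$ if $i+j\ge n$,
\item[(b)] $D_n(i,j)=\Cat_{n-1}$ if $i+j=n-1$, and
\item[(c)] $D_n(i,j)=\sum_{i'\le i,\ j'\le j}D_{n-1}(i',j')$ if $i+j\le n-2$.
\end{enumerate}
\end{conjecture}

The case $\min(i,j)=0$ is the result of \cite{ABB1}. Li \cite{Li} constructed a basis of the quotient in infinitely many variables and confirmed the case $\min(i,j)=1$. We know of no earlier result for general $n$ with $\min(i,j)\ge2$.

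We will work with $r$ sets of commuting variables and $f$ sets of anticommuting variables over a field $\FF$. The corresponding quotient $T_n=T_n^{r,f}$ is defined in Section~\ref{Background}. The ring of Conjecture~\ref{abb-conjecture} is $T_n^{2,0}$.

Let us explain what we take from \cite{HR}. The ideal of Haglund, Rhoades, and Shimozono \cite{HRS} contains the powers $x_1^k,\dots,x_n^k$. Huang and Rhoades replaced these with a {\em flag} of complete homogeneous polynomials
\[
h_k(x_1),\quad h_k(x_1,x_2),\quad\dots,\quad h_k(x_1,\dots,x_n).
\]
Each member of the flag is a shift of the one before it, and each has an evident leading term. Huang and Rhoades computed their quotient by squeezing its dimension between a count of monomials and an independent lower bound.

We trade the generators \eqref{two-set-generators} for a flag of the same kind. The degree $k$ becomes a word $w=(g_1,\dots,g_k)$ of monomials, and the members of the flag are
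\[
h_w^{(i)}=\sum_{i\le i_1\le\cdots\le i_k\le n} g_1^{(i_1)}\cdots g_k^{(i_k)},
\]
where $g^{(i)}$ is the monomial $g$ in the variables with subscript $i$. Two features differ from \cite{HR}. We select leading terms with an order which is not a term order, and our lower bound comes from a module structure instead of a point set.

Our main results are as follows. The last two are in characteristic zero.

\begin{itemize}
\item In every multidegree where $T_n$ has ``weight'' at most $n$, we find its dimension and a monomial basis over any field (Theorem~\ref{hilbert-series}). In particular,
\[
D_n(i,j)=2\binom{n+i-1}{i}\binom{n+j-1}{j}-\binom{n+i}{i}\binom{n+j}{j}
\qquad\text{if } i+2j\le n.
\]
\item We obtain the whole Hilbert series and a monomial basis of $T_n^{1,1}$ (Corollary~\ref{superspace}). This contains the dimension formulas of \cite{ABB1} and \cite{BCSZ}.
\item The Schur functor indexed by $\lambda$ occurs in $T_n$ exactly when $|\lambda|+\ell(\lambda)\le n$ (Theorem~\ref{support}). Its multiplicity is $2s_\lambda(1^n)-s_\lambda(1^{n+1})$ when $2|\lambda|-\lambda_1\le n$ (Theorem~\ref{multiplicity}).
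\item Parts (a) and (b) of Conjecture~\ref{abb-conjecture} are true. The conjectured value of $D_n(i,j)$ is correct if and only if $\min(i,j)\le1$ or $i+j\ge n-1$ (Theorem~\ref{conjecture-theorem}). The first failure is $D_6(2,2)=98$, where the conjecture gives $103$.
\end{itemize}

These results decide the conjecture in every bidegree, but they do not give the entire Hilbert series of $T_n^{2,0}$. They determine it for $n\le7$, and for large $n$ they determine about two thirds of its nonzero coefficients.

In {\bf Section~\ref{Background}} we define $T_n$ and fix notation.
In {\bf Section~\ref{Hilbert}} we introduce the flagged polynomials and use them to find bases and Hilbert series.
In {\bf Section~\ref{Module}} we study the multiplicities of Schur functors.
In {\bf Section~\ref{Two}} we apply these results to Conjecture~\ref{abb-conjecture}.
In {\bf Section~\ref{Conclusion}} we pose two problems.

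\section{Background}
\label{Background}

\subsection{Alphabets and monomials}
Let $\XX$ be a finite alphabet with $r$ {\em even} letters and $f$ {\em odd} letters. Let $A$ be the free supercommutative $\FF$-algebra on $\XX$. Thus even letters are central, while odd letters anticommute and square to zero. We fix an order on $\XX$, so that $A$ has a basis of monomials. A product of monomials is either zero or a monomial up to sign.

Let $P_n$ be the free supercommutative algebra on the variables $z_i$ for $z\in\XX$ and $1\le i\le n$, where $z_i$ has the parity of $z$. We call $i$ the {\em position} of $z_i$. Write $g\mapsto g^{(i)}$ for the homomorphism $A\to P_n$ given by $z\mapsto z_i$. The products
\[
\mm=m_1^{(1)}m_2^{(2)}\cdots m_n^{(n)},
\]
where $m_1,\dots,m_n$ are monomials of $A$, form a basis of $P_n$. We set $P_0=\FF$.

Both $A$ and $P_n$ are multigraded by the number of occurrences of each letter. We record multidegrees with commuting variables $\ttt=(t_z)_{z\in\XX}$ and write $\ttt^{\mm}$ for the multidegree of $\mm$. Define
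\begin{equation}
\Omega:=\Hilb(A)=\prod_{z\text{ even}}\frac{1}{1-t_z}\prod_{z\text{ odd}}(1+t_z)
\qquad\text{and}\qquad u:=\Omega-1.
\end{equation}
We have $\Hilb(P_n)=\Omega^n$. Inequalities between power series are always coefficientwise.

\subsection{Quasisymmetric polynomials}
A {\em word} is a sequence $w=(g_1,\dots,g_k)$ of multihomogeneous elements of $A$ of positive degree. Its {\em length} is $\ell(w)=k$. We put
\begin{equation}
M_w:=\sum_{1\le i_1<\cdots<i_k\le n}g_1^{(i_1)}\cdots g_k^{(i_k)},
\end{equation}
with $M_\varnothing=1$. The span $Q_n\subseteq P_n$ of the $M_w$ is the space of {\em diagonally quasisymmetric polynomials}. It is a subalgebra. Indeed, if we group the terms of $M_wM_{w'}$ by the relative order of their positions, each group sums to some $\pm M_{w''}$. This is the quasi-shuffle product \cite{Hoffman}.

\begin{defn}
Let $I_n\subseteq P_n$ be the ideal generated by the $M_w$ for all nonempty words $w$. The ring of {\em diagonal Temperley--Lieb coinvariants} is
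\[
T_n=T_n^{r,f}:=P_n/I_n.
\]
\end{defn}

The following inequality will take the place of the point count in \cite{HR}.

\begin{lemma}
\label{lower-bound}
We have $\Omega^n\le \Hilb(T_n)/(1-u)$.
\end{lemma}

\begin{proof}
The $M_w$ indexed by words of monomials span $Q_n$, so $\Hilb(Q_n)\le\sum_{k\ge0}u^k=1/(1-u)$. Let $N\subseteq P_n$ be a multigraded complement of $I_n$. Induction on degree shows that multiplication $Q_n\otimes N\to P_n$ is surjective. Now compare Hilbert series.
\end{proof}

\subsection{Symmetric functions}
We follow \cite[Ch.~I]{Macdonald}. For a partition $\lambda$, let $|\lambda|$ be its size, $\ell(\lambda)$ its number of parts, $s_\lambda$ its Schur function, and $S^\lambda$ the corresponding irreducible representation of the symmetric group. We write $s_\lambda(1^n)$ for the value of $s_\lambda$ at $n$ ones.

The Kostka numbers $K_{\lambda\mu}=\langle s_\lambda,h_\mu\rangle$ satisfy $K_{\lambda\lambda}=1$, and $K_{\lambda\mu}=0$ unless $\lambda$ dominates $\mu$. When all letters are even, the Cauchy identity gives
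\begin{equation}
\label{cauchy}
\Omega^n=\sum_\lambda s_\lambda(1^n)\,s_\lambda(\ttt).
\end{equation}

\section{Hilbert series and monomial basis}
\label{Hilbert}

Our argument has three steps.
\begin{enumerate}
\item Replace the generators of $I_n$ by flagged polynomials.
\item Use their leading terms to find a set of monomials which spans $T_n$.
\item Count these monomials and compare the count with Lemma~\ref{lower-bound}.
\end{enumerate}

\subsection{The flagged polynomials}
For a word $w=(g_1,\dots,g_k)$ and $1\le i\le n+1$, define
\begin{equation}
h_w^{(i)}:=\sum_{i\le i_1\le\cdots\le i_k\le n}g_1^{(i_1)}\cdots g_k^{(i_k)}.
\end{equation}
In particular $h^{(i)}_\varnothing=1$. For example, if $w$ consists of $k$ copies of an even letter $x$, then $h_w^{(i)}=h_k(x_i,\dots,x_n)$.

For $k\ge1$ and $i\le n$, separating the terms with $i_1=i$ gives the shift relation
\begin{equation}
\label{shift}
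h^{(i+1)}_{(g_1,\dots,g_k)}=h^{(i)}_{(g_1,\dots,g_k)}-g_1^{(i)}\,h^{(i)}_{(g_2,\dots,g_k)}.
\end{equation}
Sorting terms by the number $j$ of indices equal to $1$ gives the expansion
\begin{equation}
\label{expansion}
h^{(1)}_{(g_1,\dots,g_k)}=\sum_{j=0}^k(g_1\cdots g_j)^{(1)}\,h^{(2)}_{(g_{j+1},\dots,g_k)}.
\end{equation}
Neither identity involves signs, since no factors are reordered.

\begin{defn}
For $s\ge0$, let $J_{n,s}\subseteq P_n$ be the ideal generated by the $h_w^{(1)}$ with $\ell(w)>s$.
\end{defn}

For a single commuting set of variables, a similar one-parameter family of ideals appears in \cite{AB, ABB1}.

\begin{lemma}
\label{j-equals-i}
We have $J_{n,0}=I_n$.
\end{lemma}

\begin{proof}
For nonempty $w$ we have $h_w^{(1)}=\sum_{w'}M_{w'}$, summed over the $2^{\ell(w)-1}$ ways to form a word $w'$ by multiplying together consecutive entries of $w$. All of these words except $w$ are nonempty and shorter than $w$. By induction on length, the $h_w^{(1)}$ and the $M_w$ with $w\neq\varnothing$ have the same span.
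\end{proof}

Lemma~\ref{j-equals-i} and Equation~\eqref{shift} show by induction on $i$ that $h_w^{(i)}\in I_n$ whenever $\ell(w)\ge i$. The parameter $s$ keeps track of this threshold as we move along the flag.

\subsection{Admissible monomials}
Fix a subset of $\XX$ and call its elements {\em light} letters. The other letters are {\em heavy}. We will use two different choices later on.

For a monomial $m\in A$, let $a(m)$ be its total degree in the light letters. Put $b(m)=1$ if $m$ contains a heavy letter and $b(m)=0$ otherwise. We call $m$ heavy or light accordingly.

\begin{defn}
\label{admissible}
Let $s\ge0$ and let $\mm=m_1^{(1)}\cdots m_n^{(n)}$ be a monomial of $P_n$. Define integers $s_0,\dots,s_n$ by
\[
s_0=s,\qquad s_i=s_{i-1}+1-a(m_i)-2b(m_i).
\]
The monomial $\mm$ is {\em $s$-admissible} if $a(m_i)+b(m_i)\le s_{i-1}$ for $1\le i\le n$. Let $\AAA_n$ be the set of $0$-admissible monomials of $P_n$.
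\end{defn}

If $\mm$ is $s$-admissible, then every $s_i$ is nonnegative. For $\mm\in\AAA_n$ we write $s(\mm):=s_n$, so that
\begin{equation}
\label{level}
\sum_{i=1}^n\big(a(m_i)+2b(m_i)\big)=n-s(\mm)\le n.
\end{equation}
For example, if $\XX$ consists of a light even letter $x$ and a heavy odd letter $\theta$, then
\[
\AAA_3=\{1,\ x_2,\ x_3,\ x_2x_3,\ x_3^2,\ \theta_2,\ \theta_3,\ x_2\theta_3,\ x_3\theta_3\}.
\]

We partially order the monomials of $A$ by declaring $m'\prec m$ if one of the following holds:
\begin{itemize}
\item both are light and $\deg m'<\deg m$;
\item $m'$ is light and $m$ is heavy;
\item both are heavy and $\deg m'>\deg m$.
\end{itemize}
Note that the degree comparison is reversed for heavy monomials. This reversal is what allows the coefficient $2$ in Definition~\ref{admissible}.

Let $n\ge 1$ and let $P'\cong P_{n-1}$ be the subalgebra of $P_n$ generated by the variables in positions $2,\dots,n$. Let $J'_{s}\subseteq P'$ be the ideal corresponding to $J_{n-1,s}$. It is generated by the $h_w^{(2)}$ with $\ell(w)>s$. For a monomial $m\in A$, put
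\[
L_m:=\sum_{m'\prec m}(m')^{(1)}P'.
\]

\begin{lemma}
\label{straightening}
Let $s\ge0$, let $m\in A$ be a monomial, and put $a=a(m)$ and $b=b(m)$.
\begin{enumerate}
\item[(i)] If $a+b>s$, then $m^{(1)}P'\subseteq J_{n,s}+L_m$.
\item[(ii)] If $a+b\le s$, then $m^{(1)}J'_{s+1-a-2b}\subseteq J_{n,s}+L_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $J_{n,s}+L_m$ is closed under right multiplication by $P'$. It is therefore enough to show that it contains $m^{(1)}h_w^{(2)}$, where $w=\varnothing$ in case (i), and $w$ is any word with $\ell(w)>s+1-a-2b$ in case (ii). Write $w=(g_1,\dots,g_k)$.

{\em Suppose first that $m$ is heavy.} Write $m=\pm v_1\cdots v_a\,c$, where $v_1,\dots,v_a$ are light letters and $c\ne1$ is a monomial in the heavy letters. Consider the word
\[
w^+=(v_1,\dots,v_a,c,g_1,\dots,g_k).
\]
Its length $a+1+k$ exceeds $s$ in both cases, so $h^{(1)}_{w^+}\in J_{n,s}$.

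Expand $h^{(1)}_{w^+}$ by \eqref{expansion}. The term $j=a+1$ is $\pm m^{(1)}h_w^{(2)}$. In a term with $j\le a$, the factor in position $1$ is a light monomial up to sign. In a term with $j>a+1$, this factor is a linear combination of heavy monomials of degree greater than $\deg m$. Hence every term with $j\ne a+1$ lies in $L_m$, as required.

{\em Suppose next that $m$ is light,} and write $m=v_1\cdots v_a$ as a product of letters. In case (i) we have $a>s$. By \eqref{expansion}, the element $h^{(1)}_{(v_1,\dots,v_a)}$ of $J_{n,s}$ is congruent to $m^{(1)}$ modulo $L_m$.

In case (ii) we have $k>s+1-a\ge1$. If $a=0$, then $k-1>s$, and \eqref{shift} shows that $h_w^{(2)}\in J_{n,s}$. If $a\ge1$, consider the words
\[
w^+=(v_1,\dots,v_a,g_1,\dots,g_k)
\qquad\text{and}\qquad
w^-=(v_1,\dots,v_{a-1},\,v_ag_1,\,g_2,\dots,g_k).
\]
Both have length at least $a+k-1>s$, so $h^{(1)}_{w^+}-h^{(1)}_{w^-}\in J_{n,s}$.

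Expand both polynomials by \eqref{expansion}. For $j\ge a$, term $j$ of $h^{(1)}_{w^-}$ cancels term $j+1$ of $h^{(1)}_{w^+}$. The terms with $j<a$ in either expansion lie in $L_m$. What remains is term $a$ of $h^{(1)}_{w^+}$, which is $m^{(1)}h_w^{(2)}$.
\end{proof}

\begin{proposition}
\label{spanning}
For any choice of light letters and any $s\ge0$, the $s$-admissible monomials span $P_n/J_{n,s}$. In particular, $\AAA_n$ spans $T_n$.
\end{proposition}

\begin{proof}
We induct on $n$, the case $n=0$ being trivial. Let $W$ be the sum of $J_{n,s}$ and the span of the $s$-admissible monomials. Fix a total degree $d$. We show that the degree $d$ part of $m^{(1)}P'$ lies in $W$ for every monomial $m\in A$. Only the finitely many $m$ of degree at most $d$ are involved, so we may induct along $\prec$. We may thus assume that the degree $d$ part of $L_m$ lies in $W$.

If $a(m)+b(m)>s$, we are done by Lemma~\ref{straightening}(i). Otherwise put $s'=s+1-a(m)-2b(m)\ge0$. By induction on $n$, the algebra $P'$ is the sum of $J'_{s'}$ and the span of its $s'$-admissible monomials. Multiplying an $s'$-admissible monomial of $P'$ by $m^{(1)}$ gives an $s$-admissible monomial of $P_n$. The degree $d$ part of $m^{(1)}J'_{s'}$ lies in $W$ by Lemma~\ref{straightening}(ii).

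The last assertion follows from Lemma~\ref{j-equals-i}.
\end{proof}

\subsection{The Hilbert series}
In this subsection we assume that there is exactly one light letter $x$ and that $x$ is even. Define the {\em weight} of a monomial, or of a multidegree, by giving $x$ weight $1$ and every other letter weight $2$.

\begin{lemma}
\label{counting}
We have
\begin{equation}
\label{counting-equation}
\Omega^n(1-u)=\sum_{\mm\in\AAA_n}\ttt^{\mm}\big(1-u^{s(\mm)+1}\big).
\end{equation}
Consequently, $\Omega^n(1-u)$ and $\sum_{\mm\in\AAA_n}\ttt^{\mm}$ agree in all multidegrees of weight at most $n$.
\end{lemma}

\begin{proof}
Put $t=t_x$, and let $B$ be the sum of $\ttt^c$ over all monomials $c\ne1$ in the heavy letters. Then $\Omega=(1+B)/(1-t)$, so $u=B+t\Omega$. Let $U_s=1+u+\cdots+u^s$, with $U_{-1}=0$. For $s\ge0$ we have
\[
\Omega\,U_s=U_{s+1}+u\,U_{s-1}=U_{s+1}+B\,U_{s-1}+t\,\Omega\,U_{s-1}.
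\]
Iterating this identity gives
\[
\Omega\,U_s=\sum_{a=0}^{s}t^aU_{s+1-a}+\sum_{a=0}^{s-1}t^aB\,U_{s-1-a}
=\sum_{m}\ttt^m\,U_{s+1-a(m)-2b(m)},
\]
where the last sum is over the monomials $m\in A$ with $a(m)+b(m)\le s$. Applying this $n$ times, starting from $U_0=1$, we get
\[
\Omega^n=\sum_{\mm\in\AAA_n}\ttt^{\mm}\,U_{s(\mm)}.
\]
Multiplying by $1-u$ proves \eqref{counting-equation}.

Every monomial $m\in A$ has weight at least $a(m)+2b(m)$. By \eqref{level}, each $\mm\in\AAA_n$ has weight at least $n-s(\mm)$. Since $u$ has no constant term, every term of $\ttt^{\mm}u^{s(\mm)+1}$ has weight at least $n+1$.
\end{proof}

\begin{theorem}
\label{hilbert-series}
Let $\FF$ be any field. In every multidegree of weight at most $n$, the monomials in $\AAA_n$ of that multidegree descend to a basis of $T_n$, and $\Hilb(T_n)$ agrees with
\[
2\,\Omega^n-\Omega^{n+1}.
\]
\end{theorem}

\begin{proof}
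Let $G=\sum_{\mm\in\AAA_n}\ttt^{\mm}$ and $E=G-\Hilb(T_n)$. Proposition~\ref{spanning} gives $E\ge0$. Together with Lemma~\ref{lower-bound}, this yields
\[
0\le E\le\frac{E}{1-u}\le\frac{G}{1-u}-\Omega^n.
\]
By Lemma~\ref{counting}, the right-hand side vanishes in weights at most $n$. Hence so does $E$. In these weights the spanning set $\AAA_n$ is therefore a basis, and it is counted by $\Omega^n(1-u)=2\Omega^n-\Omega^{n+1}$.
\end{proof}

For one commuting and one anticommuting set of variables, no other weights occur.

\begin{corollary}
\label{superspace}
Let $\XX$ consist of a light even letter $x$ and a heavy odd letter $\theta$. Over any field, $\AAA_n$ descends to a basis of $T_n^{1,1}$. The piece of $T_n^{1,1}$ of $x$-degree $i$ and $\theta$-degree $j$ has dimension
\[
2\binom{n+i-1}{i}\binom{n}{j}-\binom{n+i}{i}\binom{n+1}{j}
\]
if $i+2j\le n$, and it is zero otherwise.
\end{corollary}

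\begin{proof}
Since $\theta^2=0$, the weight of a monomial $m\in A$ is exactly $a(m)+2b(m)$. By \eqref{level}, every element of $\AAA_n$ has weight at most $n$. Apply Proposition~\ref{spanning} and Theorem~\ref{hilbert-series} with $\Omega=(1+t_\theta)/(1-t_x)$.
\end{proof}

For example, the set $\AAA_3$ listed above gives
\[
\Hilb(T_3^{1,1})=1+2t_x+2t_x^2+2t_\theta+2t_xt_\theta.
\]
Setting $j=0$ in Corollary~\ref{superspace} recovers the Hilbert series of \cite{ABB1}, and setting $i=0$ recovers that of \cite{BCSZ}.

\section{Module structure}
\label{Module}

From now on $\FF$ has characteristic zero. We first observe that one family of multiplicities governs $T_n^{r,f}$ for all $r$ and $f$. This is the usual Schur--Weyl argument. For the symmetric coinvariants it is due to F.~Bergeron \cite{Bergeron} in the commuting case and to Lentfer \cite{Lentfer} in general.

Consider an alphabet of $d$ even letters $z^1,\dots,z^d$. Let $\mathcal P_{n,d}$, $\mathcal I_{n,d}$, and $\mathcal T_{n,d}$ be the pieces of $P_n$, $I_n$, and $T_n$ of multidegree $(1,\dots,1)$. The symmetric group $\symm_d$ acts on them by permuting the letters. For $\lambda\vdash d$, let $c_{n,\lambda}$ be the multiplicity of $S^\lambda$ in $\mathcal T_{n,d}$.

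\begin{lemma}
\label{universal}
Let $\XX$ be any alphabet. The piece of $T_n$ with multidegree $\alpha$ in the even letters and $\gamma$ in the odd letters has dimension
\[
\sum_\lambda c_{n,\lambda}\,\langle s_\lambda,h_\alpha e_\gamma\rangle.
\]
If all letters are even and $V$ is their span, then $T_n\cong\bigoplus_\lambda \mathbb S_\lambda(V)^{\oplus c_{n,\lambda}}$ as a $GL(V)$-module, where $\mathbb S_\lambda$ is the Schur functor.
\end{lemma}

\begin{proof}
Let $V$ be the superspace with basis $\XX$, and let $\symm_d$ act on $V^{\otimes d}$ with the usual sign rule. The substitution
\[
(v_1\otimes\cdots\otimes v_d)\otimes z^1_{i_1}\cdots z^d_{i_d}\longmapsto v_1^{(i_1)}\cdots v_d^{(i_d)}
\]
identifies $V^{\otimes d}\otimes_{\symm_d}\mathcal P_{n,d}$ with the degree $d$ part of $P_n$.

The degree $d$ part of $I_n$ is spanned by products $M_w\mm$, where $w$ is a nonempty word of monomials and $\mm$ is a monomial. These products are exactly the substitutions into the analogous multilinear products, whose $\symm_d$-translates span $\mathcal I_{n,d}$. So the degree $d$ part of $I_n$ is the image of $V^{\otimes d}\otimes\mathcal I_{n,d}$. The degree $d$ part of $T_n$ is therefore $V^{\otimes d}\otimes_{\symm_d}\mathcal T_{n,d}$.

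The piece of $V^{\otimes d}$ of multidegree $(\alpha,\gamma)$ has Frobenius characteristic $h_\alpha e_\gamma$. This gives the first claim. The second is Schur--Weyl duality.
\end{proof}

\begin{theorem}
\label{multiplicity}
If $2|\lambda|-\lambda_1\le n$, then
\[
c_{n,\lambda}=2s_\lambda(1^n)-s_\lambda(1^{n+1}).
\]
\end{theorem}

\begin{proof}
Let $d=|\lambda|$, which we may assume positive. Use an alphabet of $d$ even letters, of which only the first is light. Let $\Pi$ be the set of partitions $\mu\vdash d$ with $2d-\mu_1\le n$. For $\mu\in\Pi$, the multidegree $\mu$ has weight $2d-\mu_1\le n$. Theorem~\ref{hilbert-series}, Lemma~\ref{universal}, and Equation~\eqref{cauchy} give
\[
\sum_{\nu\vdash d}K_{\nu\mu}\,c_{n,\nu}=\sum_{\nu\vdash d}K_{\nu\mu}\big(2s_\nu(1^n)-s_\nu(1^{n+1})\big).
\]
If $K_{\nu\mu}\ne0$, then $\nu_1\ge\mu_1$, so $\nu\in\Pi$. Thus the equations indexed by $\Pi$ form a unitriangular system in the unknowns indexed by $\Pi$. The theorem follows.
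\end{proof}

For example, we have
\begin{equation}
\label{one-row}
c_{d+1,(d)}=2\binom{2d}{d}-\binom{2d+1}{d}=\Cat_d.
\end{equation}
To decide which multiplicities vanish, we make the opposite choice of light letters: all letters but one will be light.

\begin{theorem}
\label{support}
We have $c_{n,\lambda}>0$ if and only if $|\lambda|+\ell(\lambda)\le n$.
\end{theorem}

\begin{proof}
Put $d=|\lambda|$ and $\ell=\ell(\lambda)$. The case $d=0$ is trivial.

Suppose $d+\ell>n$. Use an alphabet of $d-\ell$ even letters, all light, and one heavy odd letter $\theta$. Let $\mm$ be a monomial with degree $1$ in each even letter and degree $\ell$ in $\theta$. Since $\theta^2=0$, we have
\[
\sum_{i=1}^n\big(a(m_i)+2b(m_i)\big)=(d-\ell)+2\ell>n.
\]
So $\mm\notin\AAA_n$ by \eqref{level}, and $T_n$ vanishes in this multidegree by Proposition~\ref{spanning}. Lemma~\ref{universal} now gives
\[
\sum_{\nu\vdash d}c_{n,\nu}\,\langle s_\nu,h_1^{d-\ell}e_\ell\rangle=0.
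\]
All terms are nonnegative. Since $\lambda$ contains a column of length $\ell$, the Pieri rule gives $\langle s_\lambda,h_1^{d-\ell}e_\ell\rangle>0$. Hence $c_{n,\lambda}=0$.

Suppose $d+\ell\le n$. Use an alphabet of $\ell$ even letters with span $V$. Divide the first $d+\ell$ positions into consecutive blocks of sizes $\lambda_1+1,\dots,\lambda_\ell+1$, and send the variables in the remaining positions to zero. This gives a $GL(V)$-equivariant surjection
\[
P_n\longrightarrow P_{\lambda_1+1}\otimes\cdots\otimes P_{\lambda_\ell+1}.
\]
It sends $M_w$ to the sum of $M_{w^1}\otimes\cdots\otimes M_{w^\ell}$ over all ways to cut $w$ into $\ell$ consecutive, possibly empty, subwords. If $w$ is nonempty, then so is some $w^i$. We therefore obtain a surjection
\[
T_n\longrightarrow T_{\lambda_1+1}\otimes\cdots\otimes T_{\lambda_\ell+1}.
\]
By \eqref{one-row}, the target contains $\mathrm{Sym}^{\lambda_1}V\otimes\cdots\otimes\mathrm{Sym}^{\lambda_\ell}V$. This in turn contains $\mathbb S_\lambda(V)\ne0$, so $c_{n,\lambda}>0$.
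\end{proof}

\begin{corollary}
\label{top-degree}
For any $r$ and $f$, the ring $T_n^{r,f}$ vanishes in total degrees at least $n$. The only partition of $n-1$ with $c_{n,\lambda}\ne0$ is $\lambda=(n-1)$, and its multiplicity is $\Cat_{n-1}$.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{universal}, Theorem~\ref{support}, and Equation~\eqref{one-row}.
\end{proof}

\begin{corollary}
\label{small-shapes}
Theorems~\ref{multiplicity} and~\ref{support} determine $c_{n,\lambda}$ for all $n$ if $\lambda$ contains neither $(3,3)$ nor $(2,2,2)$. They determine $c_{n,\lambda}$ for all $\lambda$ if $n\le7$.
\end{corollary}

\begin{proof}
The only undetermined cases have $|\lambda|+\ell(\lambda)\le n<2|\lambda|-\lambda_1$. This forces $\sum_{i=2}^{\ell(\lambda)}(\lambda_i-1)\ge2$, so $\lambda$ contains $(3,3)$ or $(2,2,2)$. In either case $n\ge|\lambda|+\ell(\lambda)\ge8$.
\end{proof}

\section{Two sets of commuting variables}
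\label{Two}

We now take $\XX=\{x,y\}$ with both letters even. Let
\begin{equation}
F_n(i,j):=2\binom{n+i-1}{i}\binom{n+j-1}{j}-\binom{n+i}{i}\binom{n+j}{j}
\end{equation}
be the coefficient of $t_x^it_y^j$ in $2\Omega^n-\Omega^{n+1}$. Applying Theorem~\ref{hilbert-series} with either $x$ or $y$ as the light letter gives
\begin{equation}
\label{d-equals-f}
D_n(i,j)=F_n(i,j)\qquad\text{if }\max(i,j)+2\min(i,j)\le n.
\end{equation}

Conditions (a), (b), and (c) of Conjecture~\ref{abb-conjecture} determine a unique array of numbers. We denote it by $\widetilde D_n(i,j)$.

\begin{theorem}
\label{conjecture-theorem}
Let $n\ge1$ and $i,j\ge0$.
\begin{enumerate}
\item[(i)] If $i+j\ge n-1$ or $\min(i,j)\le1$, then $D_n(i,j)=\widetilde D_n(i,j)$.
\item[(ii)] In all other cases $D_n(i,j)<\widetilde D_n(i,j)$.
\end{enumerate}
In particular, Conjecture~\ref{abb-conjecture} gives the correct Hilbert series if and only if $n\le5$.
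\end{theorem}

\begin{proof}
(i) Corollary~\ref{top-degree} and Lemma~\ref{universal} prove parts (a) and (b) of the conjecture. This covers the case $i+j\ge n-1$.

If $\min(i,j)\le1$ and $i+j\le n-1$, then \eqref{d-equals-f} applies. The numbers $F_n(i,j)$ satisfy recursion (c), because their generating function is multiplied by $\Omega$ when $n$ increases by one. Hence $D_n(i,j)$ satisfies (c) when $\min(i,j)\le1$ and $i+j\le n-2$. The claim follows by induction on $n$.

(ii) Put $\delta_n=\widetilde D_n-D_n$. By (i) and \eqref{d-equals-f}, the values $\widetilde D_5(i,j)=D_5(i,j)$ for $0\le i,j\le2$ are
\[
\begin{pmatrix}1&4&9\\4&14&24\\9&24&14\end{pmatrix}.
\]
Their sum is $\widetilde D_6(2,2)=103$. On the other hand, \eqref{d-equals-f} gives
\[
D_6(2,2)=2\cdot21^2-28^2=98.
\]
Thus $\delta_6(2,2)=5$.

We now propagate this discrepancy. For $n\ge2$, setting $x_n=y_n=0$ identifies $T_n/(x_n,y_n)T_n$ with $T_{n-1}$. So a lift of a bihomogeneous basis of $T_{n-1}$ generates $T_n$ as a module over $\FF[x_n,y_n]$. It follows that $\Hilb(T_n)\le\Omega\cdot\Hilb(T_{n-1})$. Comparing with (c), we get
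\begin{equation}
\label{propagation}
\delta_n(i,j)\ge\sum_{i'\le i,\ j'\le j}\delta_{n-1}(i',j')\qquad\text{if }i+j\le n-2.
\end{equation}
Since $\delta_n(i,j)=0$ for $i+j\ge n-1$, induction on $n$ shows that $\delta_n\ge0$ everywhere. A second induction using \eqref{propagation} shows that $\delta_n(2,2)\ge5$ for all $n\ge6$.

Finally, suppose $i,j\ge2$ and $i+j\le n-2$. Then $n\ge6$. If $n=6$, then $(i,j)=(2,2)$ and we are done. If $n\ge7$, then \eqref{propagation} gives $\delta_n(i,j)\ge\delta_{n-1}(2,2)>0$.
\end{proof}

For example, the array $D_6(i,j)$ is
\[
\begin{pmatrix}
1&5&14&28&42&42\\
5&23&56&84&42&\\
14&56&\mathbf{98}&42&&\\
28&84&42&&&\\
42&42&&&&\\
42&&&&&
\end{pmatrix},
\]
so that $\dim T_6^{2,0}=832$. The bold entry is the only one which differs from the conjecture.

\section{Conclusion}
\label{Conclusion}

\subsection{The remaining multiplicities}
We have not determined $c_{n,\lambda}$ in the range
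\[
|\lambda|+\ell(\lambda)\le n<2|\lambda|-\lambda_1,
\]
beyond showing that it is positive. Our two theorems can be merged into one formula which also makes sense in this range. For $m\ge1$, put
\[
\beta(m,d):=2\binom{m+d-1}{d}-\binom{m+d}{d}=\frac{m-d}{m}\binom{m+d-1}{d}.
\]
For $\lambda\vdash d$ with $d\ge1$, we have
\[
s_\lambda(1^n)=\sum_{Y\in\SYT(\lambda)}\binom{n+d-1-\des(Y)}{d},
\]
where $\des(Y)$ is the number of descents of the standard tableau $Y$ \cite[Prop.~7.19.12]{Stanley}. Moreover $\ell(\lambda)-1\le\des(Y)\le d-\lambda_1$. Outside of the range above, Theorems~\ref{multiplicity} and~\ref{support} therefore say that
\begin{equation}
\label{merged}
c_{n,\lambda}=\sum_{\substack{Y\in\SYT(\lambda)\\ \des(Y)<n-d}}\beta\big(n-\des(Y),\,d\big).
\end{equation}

\begin{problem}
Does Equation~\eqref{merged} hold for all $n$ and $\lambda$?
\end{problem}

The first open case is $n=8$ and $\lambda=(3,3)$. Here \eqref{merged} would give $132$, while $2s_\lambda(1^8)-s_\lambda(1^9)=90$.

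\subsection{Temperley--Lieb actions}
Huang and Rhoades introduced their flag in order to make an ideal stable under the 0-Hecke algebra. We have used ours only to compute leading terms, and $I_n$ is not in general stable under Hivert's action. This leaves the following analog of their original question.

\begin{problem}
For $\XX=\{x,\theta\}$, find a natural bigraded subspace of $P_n$ which is stable under a superspace version of Hivert's action and is complementary to the span of $\AAA_n$.
\end{problem}

\end{document}
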